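\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage, hyperref}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\compC}{\mathbb{C}}
\newcommand{\Lat}{\mathbb{L}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\NIBM}{\mathrm{NIBM}^{\ep}_{0 \to T}}
\newcommand{\tac}{\mathrm{tac}}
\newcommand{\Pe}{\mathrm{P}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
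\newtheorem{rmk}{Remark}[section]

\title{A short proof of the Pearcey and tacnode limits for nonintersecting Brownian bridges between walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Liechty and Wang proved that the correlation kernel of nonintersecting Brownian bridges between two reflecting (absorbing) walls converges, where the paths reach the far wall, to the even (odd) part of the Pearcey or tacnode kernel. Their proof rests on a Riemann--Hilbert analysis of discrete Gaussian orthogonal polynomials. We give a direct proof which needs no asymptotics of these polynomials. For the Pearcey limit we write the kernel as an average over random interpolation nodes, and control the nodes by moving one of them and applying the maximum principle. The tacnode limit follows from Poisson summation and the classical asymptotics of Hermite functions.
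\end{abstract}

\section{Introduction}

Let $n \geq 1$ and $N = 2n$, and place walls at $0$ and $\pi$. We put $\ep = 1$ if the walls reflect and $\ep = -1$ if they absorb. A Brownian particle with diffusion parameter $n^{-1/2}$ moving between the walls has the transition density
\begin{equation} \label{eq:heat}
  P^{\ep}_t(x, y) = P_t(x - y) + \ep P_t(x + y), \qquad
  P_t(x) = \sqrt{\frac{n}{2\pi t}} \sum_{m \in \Z} e^{-\frac{n(x + 2\pi m)^2}{2t}} = \frac{1}{2\pi} \sum_{k \in \Z} e^{-\frac{tk^2}{N} + ikx}.
\end{equation}
Take $n$ such particles with prescribed positions at times $0$ and $T$, condition them to survive and not to meet, and let all the prescribed positions tend to $0$. We call the resulting process $\NIBM$. It is \emph{determinantal} with kernel $K_{s, t}(x, y)$ if its correlation function at any space-time points $(t_1, x_1), \dotsc, (t_m, x_m)$ equals $\det(K_{t_i, t_j}(x_i, x_j))_{i, j = 1}^m$.

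For large $n$ the paths stay away from the wall at $\pi$ if $T < \pi^2/2$. They touch it at time $T/2$ if $T = \pi^2/2$, and they arrive at it at a time $t^c < T/2$ if $T > \pi^2/2$. Liechty and Wang \cite{LW17} found the local limits in the last two cases. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Limiting correlation kernels}

\subsubsection{The Pearcey and tacnode kernels}

Both limiting kernels have the form
\begin{equation}
  K^{\bullet}_{s, t}(\xi, \eta) = \wK^{\bullet}_{s, t}(\xi, \eta) - 1_{s < t}\, \phi_{s, t}(\xi, \eta), \qquad
  \phi_{s, t}(\xi, \eta) = \frac{1}{\sqrt{2\pi(t - s)}} e^{-\frac{(\xi - \eta)^2}{2(t - s)}},
\end{equation}
with $\bullet = \Pe$ or $\tac$. Their even ($\ep = 1$) and odd ($\ep = -1$) parts are
\begin{equation}
  K^{\bullet, \ep}_{s, t}(\xi, \eta) = K^{\bullet}_{s, t}(\xi, \eta) + \ep K^{\bullet}_{s, t}(\xi, -\eta),
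\end{equation}
and $\wK^{\bullet, \ep}$ is defined in the same way. For the Pearcey kernel \cite{TW06},
\begin{equation} \label{eq:Pearcey}
  \wK^{\Pe}_{s, t}(\xi, \eta) = \frac{1}{4\pi^2 i} \int_{\Gamma} dZ \int_{\R} dW\, \frac{e^{Z^4/4 + sZ^2/2 + i\xi Z}}{e^{W^4/4 + tW^2/2 + i\eta W}} \frac{1}{Z - W}.
\end{equation}
Here $\Gamma$ consists of the broken line from $e^{\pi i/4} \infty$ through $1 + i$ and $-1 + i$ to $e^{3\pi i/4} \infty$, and of its image under $Z \mapsto -Z$. By Cauchy's theorem it may be replaced by the four rays through the origin used in \cite{LW17}. The substitution $(Z, W) \mapsto (-Z, -W)$ shows that $\wK^{\Pe}_{s, t}(-\xi, \eta) = \wK^{\Pe}_{s, t}(\xi, -\eta)$.

For the tacnode kernel, let $q(\sg)$ be the Hastings--McLeod solution of $q'' = \sg q + 2q^3$, so that $q(\sg) \sim \Ai(\sg)$ as $\sg \to +\infty$. Let $\Psi(u; \sg)$ be the solution of the Flaschka--Newell Lax pair
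\begin{equation} \label{eq:Lax}
  \partial_u \Psi =
  \begin{pmatrix}
    -i(4u^2 + \sg + 2q^2) & 4uq + 2iq' \\
    4uq - 2iq' & i(4u^2 + \sg + 2q^2)
  \end{pmatrix} \Psi, \qquad
  \partial_{\sg} \Psi =
  \begin{pmatrix}
    -iu & q \\
    q & iu
  \end{pmatrix} \Psi,
\end{equation}
normalized by $\Psi e^{i(4u^3/3 + \sg u) \operatorname{diag}(1, -1)} = I + \bigO(u^{-1})$ as $u \to \pm\infty$. Set $(f, g) = -(\Psi_{12}, \Psi_{22})$ for $\Im u > 0$ and $(f, g) = (\Psi_{11}, \Psi_{21})$ for $\Im u < 0$. Uniqueness of $\Psi$ gives $\Psi_{ij}(-u) = \Psi_{3 - i, 3 - j}(u)$, and so $f(-u) = -g(u)$. Then
\begin{equation} \label{eq:tacnode}
  \wK^{\tac}_{s, t}(\xi, \eta; \sg) = \frac{1}{4\pi^2} \int_{\Sigma} du \int_{\Sigma} dv\, \frac{e^{su^2/2 - iu\xi}}{e^{tv^2/2 - iv\eta}}\, \frac{f(u) g(v) - g(u) f(v)}{i(u - v)}.
\end{equation}
Here $\Sigma$ consists of the broken line $\Sigma_+$ from $e^{\pi i/6} \infty$ through $\sqrt{3} + i$ and $-\sqrt{3} + i$ to $e^{5\pi i/6} \infty$, and of its image under $u \mapsto -u$.

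\subsubsection{Main result}

\begin{thm}[Liechty--Wang {\cite[Theorem 1.1]{LW17}}] \label{thm:main}
  For $\ep = \pm 1$ the process $\NIBM$ is determinantal, with the kernel $K^{\ep}_{s, t}(x, y)$ given in \eqref{eq:kernel}. For fixed real $\tau_1, \tau_2, \xi, \eta$ it has the following limits.
  \begin{enumerate}[label=(\alph*)]
  \item Fix $T > \pi^2/2$, let $t^c$ and $d$ be the constants in \eqref{eq:constants}, and put $\ell = dN^{-3/4}$. Then
    \begin{equation}
      \lim_{n \to \infty} \ell\, K^{\ep}_{t^c + n\ell^2 \tau_1,\ t^c + n\ell^2 \tau_2}(\pi - \ell\xi, \pi - \ell\eta) = K^{\Pe, \ep}_{-\tau_2, -\tau_1}(\eta, \xi).
    \end{equation}
  \item Fix $\sg \in \R$, let $T = \frac{\pi^2}{2}(1 - 2^{-2/3} \sg N^{-2/3})$, and put $\ell = 2^{-5/3} \pi N^{-2/3}$. Then
    \begin{equation}
      \lim_{n \to \infty} \ell\, K^{\ep}_{T/2 + n\ell^2 \tau_1,\ T/2 + n\ell^2 \tau_2}(\pi - \ell\xi, \pi - \ell\eta) = K^{\tac, \ep}_{\tau_1, \tau_2}(\xi, \eta; \sg).
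    \end{equation}
  \end{enumerate}
\end{thm}

\begin{rmk}
  The kernel and the scalings are those of \cite{LW17}, but part (a) corrects two slips in the 2016 arXiv text of that paper. First, the limit is printed there with the arguments $(\xi, \eta)$. The order $(\eta, \xi)$ is the one in \cite[Theorem 1.3(a)]{LW16}, from which it is deduced. The order matters, since $(\partial_{\xi} + \partial_{\eta}) \wK^{\Pe}_{s, t}(\xi, \eta)$ is a nonzero product of an odd function of $\xi$ and an even function of $\eta$. Second, the formula for $d$ is printed with a denominator $6\alpha^3$ and with $\alpha$ undefined. If $\alpha$ is the endpoint of the saturated interval, the denominator is $3\alpha^3$; see Appendix \ref{sec:equilibrium}.
\end{rmk}

\subsection{Relation to earlier work}

The only earlier proof of Theorem \ref{thm:main} known to us is the one in \cite{LW17}. It reduces the theorem to the corresponding result for paths on a circle \cite{LW16}, which contains all the analysis. That result is obtained by nonlinear steepest descent for discrete Gaussian orthogonal polynomials, with theta function and Airy parametrices in case (a) and a Painlev\'{e} II parametrix in case (b) (see also \cite{L12}), followed by a saddle point analysis of a double integral. We use none of these asymptotic results.

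For (a) we write an orthogonal projection as the mean of Lagrange interpolation at random nodes. This identity goes back to Jacobi; see \cite{BT, DW}. It turns the kernel into the mean of an explicit double integral, in which the contours can be taken straight. What remains is to estimate the logarithmic potential of the nodes, and this is done in Lemma \ref{lem:max}, the main step of the paper. Random Lagrange polynomials and the maximum principle were used for the planar Coulomb gas by Ameur \cite{Am}, and a related maximum principle is due to Thoma \cite{Th}. On a lattice one can treat particles and holes alike, which gives a two-sided bound. Dahlqvist and Norris \cite{DN} used averages over the same discrete gas to find the macroscopic limit of the unitary Brownian loop. Its equilibrium measure was found by Douglas and Kazakov \cite{DK}; see also \cite{LM, LW16}.

For (b) we adapt the method of Ferrari and Vet\H{o} \cite{FV}, who treated a single absorbing wall by inverting a Gram matrix in a Hermite basis. One estimate covers both boundary conditions and all the reflections created by the second wall. We match the limit with \eqref{eq:tacnode} by differentiating in $\sg$, as is done in \cite{Del, FV, LW16, LW17}.

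Besides textbook analysis, we quote the Karlin--McGregor and Eynard--Mehta theorems, the classical facts \eqref{eq:Hermite_facts} on Hermite functions, and the Airy resolvent formula \eqref{eq:BLS} for $\Psi$. The last is an identity between special functions, and serves only to recognize the limit in (b) after convergence has been proved.

\subsection{Plan of the rest of the paper}

Section \ref{sec:finite} gives the kernel for finite $n$. Parts (a) and (b) of Theorem \ref{thm:main} are proved in Sections \ref{sec:Pearcey} and \ref{sec:tacnode}, which are independent of each other. Appendix \ref{sec:equilibrium} verifies the properties of the equilibrium measure and evaluates $t^c$ and $d$. In estimates $N$ is large, and $C, c > 0$ are nonrandom constants, independent of $N$, which may change from line to line.

\section{Formulas for the correlation kernel} \label{sec:finite}

Let $\Lat = N^{-1} \Z$ and $\omega(w) = e^{-NTw^2}$, and define
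\begin{equation}
  (p, \tilde{p}) = \sum_{w \in \Lat} p(w) \tilde{p}(w) \omega(w), \qquad
  S_t p(x) = \sum_{w \in \Lat} p(w) e^{-Ntw^2 + iNwx}.
\end{equation}
Let $p_0, \dotsc, p_{N - 1}$ be any real polynomials such that $p_j$ has degree $j$ and parity $(-1)^j$. Then $S_t p_j$ also has parity $(-1)^j$. The set $J = \{ 0 \leq j < N : (-1)^j = \ep \}$ has $n$ elements.

\begin{prop} \label{prop:kernel}
  Let $G = ((p_j, p_l))_{j, l \in J}$. The process $\NIBM$ is determinantal with kernel
  \begin{equation} \label{eq:kernel}
    K^{\ep}_{s, t} = \wK^{\ep}_{s, t} - 1_{s < t} P^{\ep}_{t - s}, \qquad
    \wK^{\ep}_{s, t}(x, y) = \frac{1}{\pi} \sum_{j, l \in J} S_{T - s} p_j(x)\, (G^{-1})_{jl}\, S_t p_l(-y).
  \end{equation}
\end{prop}

This expression does not depend on the choice of the $p_j$. With orthogonal $p_j$ it is the kernel of \cite{LW17}, and the following standard derivation is the one used there.

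\begin{proof}
  By the Karlin--McGregor theorem \cite{KM}, the transition density of $n$ particles which survive and do not meet is $\det(P^{\ep}_t(a_i, x_l))$. The function $a \mapsto P^{\ep}_t(a, x)$ is entire with parity $\ep$. By \eqref{eq:heat}, its derivative of order $j \in J$ at $0$ is a nonzero multiple of $S_t[w^j](x)$. Hence, as all $a_i \to 0$, the quotient $\det(P^{\ep}_t(a_i, x_l))/\det(a_i^j)$ converges uniformly to a nonzero multiple of $\det(S_t p_j(x_l))$, where $j$ runs over $J$. The joint density of $\NIBM$ at times $t_1 < \dotsb < t_m$ is therefore proportional to
  \[
    \det\big( S_{t_1} p_j(-x^{(1)}_l) \big) \prod_{i = 1}^{m - 1} \det\big( P^{\ep}_{t_{i + 1} - t_i}(x^{(i)}_k, x^{(i + 1)}_l) \big)\, \det\big( S_{T - t_m} p_j(x^{(m)}_l) \big).
  \]
  By the Eynard--Mehta theorem \cite{EM, BR}, a density of this form is determinantal. Its kernel is obtained by propagating the last family of functions back to time $s$ and the first family forward to time $t$, pairing them by the inverse of their matrix of integrals at a common time, and subtracting $1_{s < t} P^{\ep}_{t - s}$. For $j, l \in J$, parity allows us to extend the integrals to $[-\pi, \pi]$, and we find
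  \begin{equation} \label{eq:Parseval}
    \int_0^{\pi} P^{\ep}_u(x, y) S_t p_j(y)\, dy = S_{t + u} p_j(x), \qquad
    \int_0^{\pi} S_t p_j(-x)\, S_{T - t} p_l(x)\, dx = \pi G_{jl}.
  \end{equation}
  Since $G$ is positive definite, the normalizing constant is nonzero and \eqref{eq:kernel} follows.
\end{proof}

In both parts of Theorem \ref{thm:main} we have $t - s = n\ell^2(\tau_2 - \tau_1)$ and $\ell \to 0$. For $\tau_1 < \tau_2$, the Gaussian series in \eqref{eq:heat} gives
\[
  \ell P^{\ep}_{t - s}(\pi - \ell\xi, \pi - \ell\eta) \to \phi_{\tau_1, \tau_2}(\xi, \eta) + \ep \phi_{\tau_1, \tau_2}(\xi, -\eta).
\]
The limit is unchanged by $(\tau_1, \tau_2, \xi, \eta) \mapsto (-\tau_2, -\tau_1, \eta, \xi)$. So it remains to find the limits of $\ell \wK^{\ep}$.

\section{Random interpolation and proof of Theorem \ref{thm:main}(a)} \label{sec:Pearcey}

\subsection{The kernel as an average}

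In this section we take the $p_j$ orthonormal for $(\cdot, \cdot)$. By parity and periodicity,
\begin{equation} \label{eq:fold}
  \wK^{\ep}_{s, t}(x, y) = \wK_{s, t}(x, y) + \ep \wK_{s, t}(x, 2\pi - y), \qquad
  \wK_{s, t}(x, y) := \frac{1}{2\pi} \sum_{j = 0}^{N - 1} S_{T - s} p_j(x)\, S_t p_j(-y).
\end{equation}
Let $X$ be a random $N$-point subset of $\Lat$, chosen with probability proportional to
\[
  \prod_{w, w' \in X,\ w < w'} (w - w')^2 \prod_{w \in X} \omega(w).
\]
We call the points of $X$ \emph{particles} and the other points of $\Lat$ \emph{holes}. Put
\begin{equation}
  Q(z) = \prod_{w \in X} (z - w), \qquad H(z) = e^{Nt^c z^2}\, \frac{\sin \pi Nz}{Q(z)}.
\end{equation}
The function $H$ is entire, and its zeros are the holes.

\begin{lem} \label{lem:average}
  Let $s, t$ be the two times in Theorem \ref{thm:main}(a), and let $\delta = (N\ell)^{-1} = d^{-1} N^{-1/4}$. Then
  \begin{equation} \label{eq:average}
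    \wK_{s, t}(\pi - \ell\xi, \pi - \ell\eta) = \frac{1}{4\pi^2 i}\, \Ex \sum_{W \in \ell\Z} \int_{\Gamma} \frac{e^{\tau_1 W^2/2 - i\xi W}}{e^{\tau_2 Z^2/2 - i\eta Z}}\, \frac{H(\delta W)}{H(\delta Z)}\, \frac{dZ}{Z - W}.
  \end{equation}
\end{lem}

\begin{proof}
  Let $x = \pi - \ell\xi$, $y = \pi - \ell\eta$ and $h(w) = e^{Nsw^2 + iNwx}$, so that $(h, p_j) = S_{T - s} p_j(x)$. We claim that
  \begin{equation} \label{eq:Jacobi}
    \sum_{j = 0}^{N - 1} (h, p_j)\, p_j(z) = \Ex \sum_{w \in X} h(w) \frac{Q(z)}{(z - w) Q'(w)}.
  \end{equation}
  By Cramer's rule, the coefficient of $z^k$ in the interpolation polynomial on the right is $D_k/D$. Here $D = \det(w^j)_{w \in X,\, 0 \leq j < N}$, and $D_k$ is obtained by replacing the column $w^k$ by $h(w)$. Its mean is $\sum_X D D_k \prod \omega \big/ \sum_X D^2 \prod \omega$, and the sums converge absolutely because $s < T$. By the Cauchy--Binet formula, the denominator is the Gram determinant of the monomials, and the numerator is the same determinant with column $k$ replaced by $((w^j, h))_j$. By Cramer's rule again, this quotient is the coefficient of $z^k$ on the left of \eqref{eq:Jacobi}.

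  Now multiply \eqref{eq:Jacobi} by $\frac{1}{2\pi} e^{-Ntz^2 - iNzy}$ and sum over $z \in \Lat$. The left side becomes $\wK_{s, t}(x, y)$. For any polynomial $p$ the residue theorem gives
  \[
    \sum_{z \in \Lat} p(z) e^{-Ntz^2 - iNzy} = \frac{\pi N}{2\pi i} \int_{\delta\Gamma} \frac{p(z) e^{-Ntz^2 + iN\ell\eta z}}{\sin \pi Nz}\, dz,
  \]
  since for $\ell|\eta| < \pi$ the integrand decays exponentially in $|\Im z| \leq |\Re z|$, away from its poles. Apply this with $p(z) = Q(z)/(z - w)$. For $w \in X$ we have $\pi N h(w)/Q'(w) = e^{N(s - t^c) w^2 - iN\ell\xi w} H(w)$. As $H$ vanishes at the holes, the sum over $w$ may be extended to $\Lat$. The substitution $w = \delta W$, $z = \delta Z$ gives \eqref{eq:average}.
\end{proof}

\subsection{The potential of the particles}

Write $L_{\rho}(z) = \int \log|z - y|\, \rho(y)\, dy$. We compare $X$ with the Douglas--Kazakov density, whose properties are checked in Appendix \ref{sec:equilibrium}.

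\begin{prop} \label{prop:equilibrium}
  For $T > \pi^2/2$ there are numbers $0 < \alpha < \frac{1}{2} < \beta$ and an even probability density $0 \leq \rho \leq 1$, with $\rho = 1$ on $[-\alpha, \alpha]$ and $\rho = 0$ outside $[-\beta, \beta]$, such that the following hold. For a suitable constant, $F(x) = L_{\rho}(x) - Tx^2/2 - \mathrm{const}$ is positive for $|x| < \alpha$, zero for $\alpha \leq |x| \leq \beta$, and negative for $|x| > \beta$. Moreover,
  \begin{equation} \label{eq:moments}
    t^c = \int_{\alpha}^{\infty} \frac{1 - \rho(y)}{y^2}\, dy < \frac{T}{2}, \qquad
    d^4 = 2 \int_{\alpha}^{\infty} \frac{1 - \rho(y)}{y^4}\, dy.
  \end{equation}
\end{prop}

The \emph{cell} of $w \in \Lat$ is the interval $I_w = [w - \frac{1}{2N}, w + \frac{1}{2N}]$. Let $\chi$ be the indicator function of the union of the cells of the particles. Like $\rho$, it is a probability density bounded by $1$. Put
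\[
  U = N(L_{\chi} - L_{\rho}), \qquad Q_*(z) = \prod_{w \in X} \max(|z - w|, N^{-1}).
\]
If $z, z' \in \compC$ and $|z - z'| \leq 1/N$, then
\[
  N \int_{I_w} \log|z' - y|\, dy = \log \max(|z - w|, N^{-1}) + \bigO\big( (1 + N|z - w|)^{-1} \big).
\]
Summing over the $N$ distinct lattice points $w \in X$, we get, with an absolute implied constant,
\begin{equation} \label{eq:smear}
  N L_{\chi}(z') = \log Q_*(z) + \bigO(\log N), \qquad |z - z'| \leq 1/N.
\end{equation}

\begin{lem} \label{lem:max}
  There is a random variable $\Lambda \geq 0$ with $\Ex\, e^{2\Lambda} \leq N^C$ such that
  \begin{enumerate}[label=(\roman*)]
  \item $U(z) - U(z') \leq \Lambda$ for all $z, z' \in \compC$;
  \item $U(z) - U(w) \leq \Lambda + NF(w) + C|w|$ for all $z \in \compC$ and all particles $w$;
  \item $NF(l) \leq \Lambda$ for all holes $l$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Moving a particle $w$ to a hole $l$ multiplies the probability of $X$ by
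  \[
    r(w, l) = \frac{Q(l)^2\, \omega(l)}{(l - w)^2\, Q'(w)^2\, \omega(w)} = \frac{Q_*(l)^2\, \omega(l)}{N^2 (l - w)^2\, Q_*(w)^2\, \omega(w)}.
  \]
  Set $r(w, l) = 0$ unless $w$ is a particle and $l$ is a hole. For fixed $w, l \in \Lat$ the move is injective, so $\Ex\, r(w, l) \leq 1$. Therefore
  \[
    M = 1 + \sum_{w \in \Lat}\ \sum_{l \in \Lat,\ |l| \leq \beta + 1} \frac{r(w, l)}{1 + w^2} \qquad \text{satisfies} \qquad \Ex M \leq CN^2.
  \]
  Let $a \in [-\beta, \beta]$ lie in the cell of a hole $l$, and let $b$ lie in the cell of a particle $w$. Take logarithms in the inequality $r(w, l) \leq (1 + w^2) M$, and use \eqref{eq:smear} together with $N|a^2 - l^2| \leq C$ and $N|b^2 - w^2| \leq 1 + |b|$. This gives
  \begin{equation} \label{eq:exchange}
    U(a) + NF(a) \leq U(b) + NF(b) + C|b| + \Lambda_0, \qquad \Lambda_0 = \tfrac{1}{2} \log M + C \log N.
  \end{equation}

  The densities $\chi$ and $\rho$ are bounded, have compact support and have equal mass. So $U$ is continuous on the Riemann sphere and harmonic near $\infty$, and its Laplacian is the measure $2\pi N(\chi - \rho)\, dx$ on $\R$. Consider the compact sets
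  \[
    A = [-\beta, \beta] \cap \bigcup_{l \in \Lat \setminus X} I_l, \qquad B = \Big( \bigcup_{w \in X} I_w \Big) \setminus (-\alpha, \alpha),
  \]
  which are nonempty because $2\alpha < 1 < 2\beta$. Off $A$ we have $\rho = 0$ or $\chi = 1$, so $U$ is subharmonic there. Off $B$ we have $\rho = 1$ or $\chi = 0$, so $U$ is superharmonic there. By the maximum principle, $U$ attains its maximum at some $a_0 \in A$ and its minimum at some $b_0 \in B$.

  We have $F(a_0) \geq 0 \geq F(b_0)$. Since $F$ tends to $-\infty$ quadratically,
  \[
    NF(b_0) + C|b_0| \leq F(b_0) + C|b_0| \leq C'
  \]
  for a constant $C' > 0$. Put $\Lambda = \Lambda_0 + C'$. Then \eqref{eq:exchange} with $(a, b) = (a_0, b_0)$, $(a_0, w)$ and $(l, b_0)$ gives (i), (ii) and (iii) respectively, the last being trivial for $|l| > \beta$.
\end{proof}

The holes have approximate density $1 - \rho$, so we compare $H$ with $e^{N\Phi}$, where
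\begin{equation}
  \Phi(z) = \int_{\alpha}^{\infty} \left[ \log\left( 1 - \frac{z^2}{y^2} \right) + \frac{z^2}{y^2} \right] (1 - \rho(y))\, dy.
\end{equation}
This function is analytic off $\{ x \in \R : |x| \geq \alpha \}$. For $\Im z > 0$ we have
\begin{equation} \label{eq:logint}
  \int_0^{\infty} \log(1 - z^2/y^2)\, dy = -i\pi z,
\end{equation}
as one checks on the imaginary axis. By \eqref{eq:moments}, symmetry and continuity, it follows that
\begin{equation} \label{eq:RePhi}
  \Re \Phi(z) = \pi|\Im z| - L_{\rho}(z) + L_{\rho}(0) + t^c \Re z^2, \qquad z \in \compC.
\end{equation}
We need three bounds which can be read off from the definition:
\begin{align}
  \Phi(z) &= -d^4 z^4/4 + \bigO(z^6) && \text{as } z \to 0, \label{eq:Phi0} \\
  \Re \Phi(x) &\leq -d^4 x^4/4 && \text{for } -\alpha \leq x \leq \alpha, \label{eq:Phireal} \\
  \Re \Phi(z) &\geq \frac{1}{2} \int_{\beta}^{\infty} \log\left( 1 + \frac{|z|^4}{y^4} \right) dy \geq c \min(|z|^4, |z|) && \text{for } \Re z^2 = 0. \label{eq:Phidiag}
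\end{align}
In \eqref{eq:Phireal} we used $\log(1 - u) + u \leq -u^2/2$ for $0 \leq u < 1$.

\begin{lem} \label{lem:ratio}
  Uniformly for $w \in \Lat$ and $|\Im z| \geq 1/N$,
  \begin{equation} \label{eq:global}
    \Ex \left| \frac{H(w)}{H(z)} \right| \leq N^C e^{-cN \min(w^4, w^2) - N \Re \Phi(z)}.
  \end{equation}
  If in addition $|w|, |z| \leq N^{-1/5}$, then uniformly
  \begin{equation} \label{eq:local}
    \Ex\, \frac{H(w)}{H(z)} = (1 + o(1))\, e^{N\Phi(w) - N\Phi(z)}.
  \end{equation}
\end{lem}

\begin{proof}
  For all $\zeta \in \compC$, the quantity $|\sin \pi N\zeta|$ is bounded above and below by constant multiples of $e^{\pi N|\Im \zeta|} \prod_{x \in \Lat} \min(1, N|\zeta - x|)$. Also $|Q(\zeta)| = Q_*(\zeta) \prod_{x \in X} \min(1, N|\zeta - x|)$. So \eqref{eq:smear} and \eqref{eq:RePhi} give
  \begin{equation} \label{eq:logH}
    \log|H(\zeta)| = N \Re \Phi(\zeta) - U(\zeta) - N L_{\rho}(0) + \bigO(\log N)
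  \end{equation}
  whenever $\zeta$ is at distance at least $1/N$ from every hole. This applies to $z$, and to $w$ if $w$ is a particle. If $w$ is a hole then $H(w) = 0$. In either case Lemma \ref{lem:max}(i) gives
  \begin{equation} \label{eq:crude}
    |H(w)/H(z)| \leq N^C e^{\Lambda} e^{N \Re \Phi(w) - N \Re \Phi(z)}.
  \end{equation}
  With \eqref{eq:Phireal} this proves \eqref{eq:global} for $|w| \leq \alpha$. For $|w| > \alpha$ we use Lemma \ref{lem:max}(ii) instead, which adds $NF(w) + C|w|$ to the exponent in \eqref{eq:crude}. By \eqref{eq:RePhi}, \eqref{eq:Phireal} and $t^c < T/2$,
  \[
    \Re \Phi(w) + F(w) = \Re \Phi(\alpha) - (T/2 - t^c)(w^2 - \alpha^2) \leq -cw^2,
  \]
  and \eqref{eq:global} follows again.

  For \eqref{eq:local}, put $D = He^{-N\Phi}$. On the event $\Lambda \leq N^{1/8}$, Lemma \ref{lem:max}(iii) excludes holes from $[-3\alpha/4, 3\alpha/4]$. Then $\log|D|$ is harmonic in the disc $|\zeta| \leq \alpha/2$, and its oscillation there is $\bigO(N^{1/8})$ by \eqref{eq:logH} and Lemma \ref{lem:max}(i). The gradient estimate for harmonic functions gives $D'/D = \bigO(N^{1/8})$ for $|\zeta| \leq \alpha/4$. Hence $D(w)/D(z) = 1 + \bigO(N^{1/8 - 1/5})$ on this event. The complementary event has probability $o(1)$. By \eqref{eq:crude}, its contribution to $\Ex[D(w)/D(z)]$ is at most $N^C e^{-N^{1/8}} \Ex\, e^{2\Lambda} = o(1)$.
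\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}

For $Z \in \Gamma$ and real $W$ we have $|Z - W| \geq 1$, $|\Re Z^2| \leq 1$ and $|\Im \delta Z| \geq 1/N$. By \eqref{eq:global}, \eqref{eq:Phi0} and \eqref{eq:Phidiag}, the mean absolute value of the integrand in \eqref{eq:average} is at most
\[
  N^C \exp\Big( CW^2 + C|Z| - c \min(W^4, N^{1/2} W^2) - c \min(|Z|^4, N^{3/4} |Z|) \Big) \leq N^{C} e^{-|W| - |Z|}.
\]
So we may take the expectation inside, and the region where $|W|$ or $|Z|$ exceeds $dN^{1/20}$ contributes $o(1)$. In the remaining region $|\delta W|, |\delta Z| \leq N^{-1/5}$, so \eqref{eq:local} and \eqref{eq:Phi0} give, uniformly,
\[
  \Ex\, \frac{H(\delta W)}{H(\delta Z)} = (1 + o(1))\, e^{Z^4/4 - W^4/4}.
\]
After multiplication by $\ell$, the sum over $W$ is a Riemann sum of a continuous, rapidly decreasing function. Thus
\[
  \ell \wK_{s, t}(\pi - \ell\xi, \pi - \ell\eta) \to \frac{1}{4\pi^2 i} \int_{\Gamma} dZ \int_{\R} dW\, \frac{e^{Z^4/4 - \tau_2 Z^2/2 + i\eta Z}}{e^{W^4/4 - \tau_1 W^2/2 + i\xi W}} \frac{1}{Z - W} = \wK^{\Pe}_{-\tau_2, -\tau_1}(\eta, \xi).
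\]
The second term in \eqref{eq:fold} is obtained by changing $\eta$ to $-\eta$, and $\wK^{\Pe}(-\eta, \xi) = \wK^{\Pe}(\eta, -\xi)$. This proves part (a). \qed

\section{Hermite functions and proof of Theorem \ref{thm:main}(b)} \label{sec:tacnode}

Let $\langle \cdot, \cdot \rangle$ be the inner product of $L^2[0, \infty)$, and let $\B_{\sg}$ be the operator on this space with kernel $\Ai(a + a' + \sg)$. Its square is the Airy kernel operator on $[\sg, \infty)$, and $\|\B_{\sg}\| < 1$; see \cite{TW94, BLS}. For real $\tau$ and $p$ define
\begin{equation} \label{eq:Atau}
  A_{\tau}(p) = -\frac{1}{\sqrt{2}\, \pi} \int_{\Sigma_+} e^{\frac{4}{3} iu^3 - \frac{\tau}{2} u^2 + ipu}\, du = 2^{-1/6} e^{\theta v - \theta^3/3} \Ai(v),
\end{equation}
where $\theta = 2^{-7/3} \tau$ and $v = 2^{-2/3} p + \theta^2$. The second expression follows from the Airy integral by the substitution $2^{2/3} u = z - i\theta$. Put
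\[
  b_{\tau, \xi}(a) = A_{\tau}(2a + \sg - \xi) + \ep A_{\tau}(2a + \sg + \xi).
\]
Part (b) is the combination of the next two propositions.

\begin{prop} \label{prop:limit}
  Let $s, t$ be the two times in Theorem \ref{thm:main}(b). Then
  \[
    \ell \wK^{\ep}_{s, t}(\pi - \ell\xi, \pi - \ell\eta) \to \big\langle b_{-\tau_1, \xi}, (1 + \ep\B_{\sg})^{-1} b_{\tau_2, \eta} \big\rangle.
  \]
\end{prop}

\begin{prop} \label{prop:identify}
  We have $\big\langle b_{-\tau_1, \xi}, (1 + \ep\B_{\sg})^{-1} b_{\tau_2, \eta} \big\rangle = \wK^{\tac, \ep}_{\tau_1, \tau_2}(\xi, \eta; \sg)$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:limit}}

Define the Hermite polynomials by $\sum_j \He_j(r) z^j/j! = e^{rz - z^2/2}$. The Hermite functions $h_j(r) = (\sqrt{2\pi}\, j!)^{-1/2} \He_j(r) e^{-r^2/4}$ are orthonormal on $\R$ and satisfy
\begin{equation} \label{eq:Hermite_facts}
  h_j'' = \Big( \frac{r^2}{4} - j - \frac{1}{2} \Big) h_j, \qquad
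  \sup_{\R} |h_j| \leq \frac{C}{(j + 1)^{1/12}}, \qquad
  j^{1/12} h_j\big( 2\sqrt{j} + vj^{-1/6} \big) \to \Ai(v),
\end{equation}
the limit being locally uniform in $v$; see \cite[Sections 5.5, 8.22 and 8.91]{Sz} and \cite[Lemma 3.7.2]{AGZ}.

Let $\lambda = \sqrt{N/(2T)}$, and choose $p_j(w) = (\sqrt{2\pi}\, \lambda\, j!)^{-1/2} \He_j(Nw/\lambda)$ in \eqref{eq:kernel}. A Gaussian integral of the generating function gives
\begin{equation} \label{eq:psi}
  \psi_{j, t}(x) := \frac{i^{-j}}{\sqrt{2\pi}} \int_{\R} p_j(k/N)\, e^{-tk^2/N + ikx}\, dk = \sqrt{\frac{2\lambda}{1 + \kappa}}\, e^{\kappa r^2/4 - j \artanh \kappa}\, h_j(r),
\end{equation}
where $\kappa = 2t/T - 1$ and $r = 2\lambda x/\sqrt{1 - \kappa^2}$. By Poisson summation,
\[
  S_t p_j(x) = i^j \sqrt{2\pi} \sum_{m \in \Z} \psi_{j, t}(x + 2\pi m).
\]
The functions $\psi_{j, T/2}$, $j \in J$, are orthonormal on $\R$ and have parity $\ep$. So \eqref{eq:Parseval} with $t = T/2$ gives
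\begin{equation} \label{eq:Gram}
  i^{j - l} G_{jl} = \delta_{jl} + 2\ep \sum_{m \geq 1} \int_{\R} \psi_{j, T/2}(\pi m - x)\, \psi_{l, T/2}(\pi m + x)\, dx.
\end{equation}

We regard vectors indexed by $J$ as step functions. Let $\Delta = 2^{2/3} N^{-1/3}$, and for $0 \leq a < n\Delta$ put
\[
  j(a) = \max J - 2\lfloor a/\Delta \rfloor, \qquad
  A^N_{\tau}(a, \xi) = \sqrt{2\ell/\Delta}\ \psi_{j(a),\, T/2 + n\ell^2 \tau}(\pi - \ell\xi).
\]
Put $A^N_{\tau}(a, \xi) = 0$ for $a \geq n\Delta$. The powers of $i$ cancel in \eqref{eq:kernel}, which becomes the exact identity
\begin{equation} \label{eq:exact}
  \ell \wK^{\ep}_{s, t}(\pi - \ell\xi, \pi - \ell\eta) = \big\langle b^N_{-\tau_1, \xi}, (1 + \ep\B^N)^{-1} b^N_{\tau_2, \eta} \big\rangle,
\end{equation}
where
\begin{align}
  b^N_{\tau, \xi}(a) &= \sum_{m \geq 0} \Big[ A^N_{\tau}\Big( a, \xi - \frac{2\pi m}{\ell} \Big) + \ep A^N_{\tau}\Big( a, -\xi - \frac{2\pi m}{\ell} \Big) \Big], \label{eq:bN} \\
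  \B^N(a, a') &= \sum_{m \geq 0} \int_{\R} A^N_0\Big( a, \xi - \frac{\pi m}{\ell} \Big)\, A^N_0\Big( a', -\xi - \frac{\pi m}{\ell} \Big)\, d\xi. \label{eq:BN}
\end{align}

\begin{lem} \label{lem:Hermite}
  Fix $\tau$ and $\sg$. Then $A^N_{\tau}(a, \xi) \to A_{\tau}(2a + \sg - \xi)$ pointwise. For every sufficiently large $M$ there are $C_M$ and $N_M$ such that
  \begin{equation} \label{eq:dominate}
    |A^N_{\tau}(a, \xi)| \leq C_M e^{M(\xi - a)} \qquad \text{for all } a \geq 0,\ \xi \in \R,\ N \geq N_M.
  \end{equation}
\end{lem}

\begin{proof}
  Let $\theta = 2^{-7/3} \tau$. In \eqref{eq:psi} we have $\kappa = \theta N^{-1/3} + \bigO(N^{-1})$, $j = N - 2^{1/3} aN^{1/3} + \bigO(1)$, and
  \[
    \frac{r^2}{4} = N\mu \big( 1 - 2^{-5/3} \xi N^{-2/3} \big)^2, \qquad
    \mu = \frac{\pi^2}{2T(1 - \kappa^2)} = 1 + \big( 2^{-2/3} \sg + \theta^2 + o(1) \big) N^{-2/3}.
  \]
  Set $V = r^2/4 - j - 1/2$ and $v = N^{-1/3} V$. Then, uniformly in $a < n\Delta$ and $\xi$,
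  \begin{equation} \label{eq:AN}
    A^N_{\tau}(a, \xi) = \big( 2^{-1/6} + o(1) \big) \exp\Big( \kappa N^{1/3} v - \frac{j\theta^3}{3N} \Big)\, N^{1/12} h_j(r).
  \end{equation}
  For fixed $a$ and $\xi$ we have $v \to 2^{-2/3}(2a + \sg - \xi) + \theta^2$ and $r = 2\sqrt{j} + (v + o(1)) j^{-1/6}$. The pointwise limit follows from \eqref{eq:Hermite_facts} and \eqref{eq:Atau}.

  For the bound, regard $V$ as a function of $r$ on the half-line where $r > 0$ and $V \geq 0$. There $(h_j'^2 - Vh_j^2)' = -V' h_j^2 \leq 0$ and $(h_j h_j')' \geq 0$, and both brackets vanish at $+\infty$. Hence $h_j h_j' \leq -\sqrt{V} h_j^2$. Integrating from the turning point, and using $dV = r\, dr/2$, parity and \eqref{eq:Hermite_facts}, we obtain for $v \geq 0$
  \[
    (j + 1)^{1/12} |h_j(r)| \leq C \exp\Big( -\frac{4V^{3/2}}{3|r|} \Big) \leq C \exp\big( -c \min(v^{3/2}, N^{1/3} v) \big),
  \]
  because $r^2/4 \leq V + N$. So for any $M$ and all large $N$ we have $(j + 1)^{1/12} |h_j(r)| \leq C_M e^{-2M \max(v, 0)}$ for all real $r$. Next, $(N/(j + 1))^{1/12} \leq C(1 + a)$, since $j < N/2$ forces $a \geq cN^{2/3}$. For $M \geq |\theta| + 1$, formula \eqref{eq:AN} now gives $|A^N_{\tau}(a, \xi)| \leq C_M (1 + a) e^{-Mv}$. Finally, the inequality $\mu y^2 \geq 2y - 1/\mu$ shows that $v \geq 2^{-2/3}(2a - \xi) - C$ for all $a$ and $\xi$. This proves \eqref{eq:dominate}, with $2^{-2/3} M$ in place of $M$.
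\end{proof}

By \eqref{eq:dominate}, the terms with $m \geq 1$ in \eqref{eq:bN} are negligible, and $b^N_{\tau, \xi} \to b_{\tau, \xi}$ in $L^2[0, \infty)$. In \eqref{eq:BN}, if $\xi \geq 0$ we apply \eqref{eq:dominate} with $M$ to the first factor and with $2M$ to the second, and if $\xi < 0$ we do the opposite. The integrand is then at most $Ce^{-M(a + a' + |\xi| + \pi m/\ell)}$. By dominated convergence, $\B^N$ converges in Hilbert--Schmidt norm to the operator with kernel
\[
  \int_{\R} A_0(2a + \sg - \xi)\, A_0(2a' + \sg + \xi)\, d\xi = \Ai(a + a' + \sg).
\]
Here we used the convolution formula $(\Ai * \Ai)(y) = 2^{-1/3} \Ai(2^{-1/3} y)$. Since $1 + \ep\B_{\sg}$ is invertible, we may pass to the limit in \eqref{eq:exact}. \qed

\subsection{Proof of Proposition \ref{prop:identify}}

For $\Im u > 0$ let $e_u(a) = e^{i(4u^3/3 + (\sg + 2a) u)}$. The formula of Baik, Liechty and Schehr \cite[Proposition 2.1]{BLS}, written entry by entry in \cite[Formulas (347) and (348)]{LW16}, states that
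\begin{equation} \label{eq:BLS}
  \Psi_{22}(u; \sg) = \big( (1 - \B_{\sg}^2)^{-1} e_u \big)(0), \qquad
  \Psi_{12}(u; \sg) = -\big( \B_{\sg} (1 - \B_{\sg}^2)^{-1} e_u \big)(0).
\end{equation}
Equivalently, for $\ep = \pm 1$,
\begin{equation} \label{eq:fg}
  g(u) + \ep f(u) = -\big( (1 + \ep\B_{\sg})^{-1} e_u \big)(0), \qquad \Im u > 0.
\end{equation}
Increasing $\sg$ amounts to compressing $\B_{\sg}$ to a smaller half-line, so $\|\B_{\sg}\|$ is nonincreasing. Hence $|f(u)| + |g(u)| \leq Ce^{-c|u|^3 - \sg}$ on $\Sigma$, uniformly for $\sg$ bounded below. This justifies the integrations that follow.

The second equation in \eqref{eq:Lax} gives
\[
  \partial_{\sg}\, \frac{f(u) g(v) - g(u) f(v)}{i(u - v)} = -f(u) g(v) - g(u) f(v).
\]
Write $\hat{f}_{\tau}(\eta) = \int_{\Sigma} e^{-\tau v^2/2 + iv\eta} f(v)\, dv$, and similarly $\hat{g}_{\tau}$. From $f(-v) = -g(v)$ we get $\hat{f}_{\tau}(-\eta) = \hat{g}_{\tau}(\eta)$. We integrate the last display from $\sg$ to $\infty$, insert it in \eqref{eq:tacnode}, and take the even or odd part:
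\[
  \wK^{\tac, \ep}_{\tau_1, \tau_2}(\xi, \eta; \sg) = \frac{1}{4\pi^2} \int_{\sg}^{\infty} \big( \hat{g}_{-\tau_1} + \ep\hat{f}_{-\tau_1} \big)(\xi)\, \big( \hat{g}_{\tau_2} + \ep\hat{f}_{\tau_2} \big)(\eta)\, d\sg',
\]
where the integrand is taken at the parameter $\sg'$. Folding $\Sigma$ onto $\Sigma_+$ and using \eqref{eq:fg} and \eqref{eq:Atau}, we find
\[
  \big( \hat{g}_{\tau} + \ep\hat{f}_{\tau} \big)(\eta) = \int_{\Sigma_+} e^{-\tau v^2/2} \big( e^{iv\eta} + \ep e^{-iv\eta} \big) (g + \ep f)(v)\, dv = \sqrt{2}\, \pi \ep\, \big( (1 + \ep\B_{\sg})^{-1} b_{\tau, \eta} \big)(0).
\]
Put $b_1 = b_{-\tau_1, \xi}$, $b_2 = b_{\tau_2, \eta}$ and $R_i = (1 + \ep\B_{\sg})^{-1} b_i$. We have shown that
\[
  \wK^{\tac, \ep}_{\tau_1, \tau_2}(\xi, \eta; \sg) = \frac{1}{2} \int_{\sg}^{\infty} R_1(0) R_2(0)\, d\sg'.
\]
On the other hand, let a prime on a function denote $d/da$. Then $\partial_{\sg} b_i = b_i'/2$, and the symmetric operator $\partial_{\sg} \B_{\sg}$ maps $R_i$ to $(\B_{\sg} R_i)'$. Hence
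\[
  \partial_{\sg} \big\langle b_1, (1 + \ep\B_{\sg})^{-1} b_2 \big\rangle
  = \tfrac{1}{2} \big\langle (b_1 - \ep\B_{\sg} R_1)', R_2 \big\rangle + \tfrac{1}{2} \big\langle R_1, (b_2 - \ep\B_{\sg} R_2)' \big\rangle
  = -\tfrac{1}{2} R_1(0) R_2(0),
\]
because $b_i - \ep\B_{\sg} R_i = R_i$. The inner product tends to $0$ as $\sg \to +\infty$, so it equals the integral above. This proves Proposition \ref{prop:identify}, and with it part (b). \qed

\appendix

\section{Formulas for $t^c$ and $d$ and proof of Proposition \ref{prop:equilibrium}} \label{sec:equilibrium}

Let $\K$ and $\E$ be the complete elliptic integrals of modulus $k \in (0, 1)$. Both $\K$ and $2\E - (1 - k^2)\K$ increase with $k$, the latter with derivative $(\E - (1 - k^2)\K)/k$. So every $T > \pi^2/2$ determines a unique $k$, and then $\alpha$ and $\beta$, by
\begin{equation} \label{eq:T}
  T = 2\K \big( 2\E - (1 - k^2)\K \big), \qquad \beta = 2\K/T, \qquad \alpha = k\beta.
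\end{equation}
The constants in Theorem \ref{thm:main}(a) are
\begin{equation} \label{eq:constants}
  t^c = \frac{1}{k} \big( 2\E - (1 - k^2)\K \big) \big( \E - (1 - k)\K \big), \qquad
  d = \left( \frac{(1 + k^2)\E - (1 - k^2)\K}{3\alpha^3} \right)^{1/4}.
\end{equation}
For the modulus $\tilde{k} = 2\sqrt{k}/(1 + k)$, Landen's transformation gives $\widetilde{\K} = (1 + k)\K$ and $\widetilde{\E} = (2\E - (1 - k^2)\K)/(1 + k)$. Thus $T = 2\widetilde{\K}\widetilde{\E}$ and $t^c = 2\tilde{k}^{-2} \widetilde{\E} (\widetilde{\E} - (1 - \tilde{k}^2)\widetilde{\K})$, as in \cite{LW17}.

\begin{proof}[Proof of Proposition \ref{prop:equilibrium}]
  In the closed upper half-plane let $R(z) = \sqrt{(z^2 - \alpha^2)(z^2 - \beta^2)}$, with $R(z) \sim z^2$ at infinity. Then $R = |R|$ on $(\beta, \infty)$, $R = i|R|$ on $(\alpha, \beta)$, and $R = -|R|$ on $(-\alpha, \alpha)$. Define
  \[
    m(z) = -T \int_{\beta}^z \frac{\zeta^2 - \gamma}{R(\zeta)}\, d\zeta, \qquad \gamma = \beta^2 (1 - \E/\K).
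  \]
  Let $\K'$ and $\E'$ be the complete integrals of modulus $\sqrt{1 - k^2}$. By \eqref{eq:T} and Legendre's relation $\E\K' + \E'\K - \K\K' = \pi/2$,
  \begin{gather}
    \int_0^{\alpha} \frac{x^2 - \gamma}{|R(x)|}\, dx = \beta(\K - \E) - \frac{\gamma\K}{\beta} = 0, \qquad
    \int_{\alpha}^{\beta} \frac{x^2 - \gamma}{|R(x)|}\, dx = \beta\E' - \frac{\gamma\K'}{\beta} = \frac{\pi}{T}, \label{eq:periods} \\
    T \Big( \frac{\alpha^2 + \beta^2}{2} - \gamma \Big) = 1. \label{eq:mass}
  \end{gather}
  The first identity forces $0 < \gamma < \alpha^2$. It follows from \eqref{eq:periods} that $m(0) = m(\alpha) = -i\pi$, that $m + i\pi < 0$ on $(0, \alpha)$, that $m$ moves monotonically along the imaginary axis from $-i\pi$ to $0$ on $[\alpha, \beta]$, and that $m < 0$ on $(\beta, \infty)$. Also $m(z) = -\overline{m(-\bar{z})}$, since the two sides have the same derivative and agree at $0$. So $\rho = -\Im m/\pi$ is even on $\R$, equals $1$ on $[-\alpha, \alpha]$, vanishes outside $(-\beta, \beta)$, and lies strictly between $0$ and $1$ elsewhere.

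  By \eqref{eq:mass}, $m(z) + Tz = c_0 + 1/z + \bigO(z^{-3})$ at infinity. The constant $c_0$ is real because $m$ is real on $(\beta, \infty)$, and imaginary by the symmetry, so $c_0 = 0$. Therefore
  \begin{equation} \label{eq:Cauchy}
    m(z) + Tz = \int \frac{\rho(y)\, dy}{z - y}, \qquad \int \rho(y)\, dy = 1.
  \end{equation}
  In particular $2\alpha < 1 < 2\beta$. Moreover $F' = \Re m$ on $\R$, which gives the stated signs of the even function $F$ when it is normalized by $F(\alpha) = 0$.

  Finally let $\mu_j = \int_{\alpha}^{\infty} (1 - \rho(y))\, y^{-j}\, dy$. By \eqref{eq:logint} and \eqref{eq:Cauchy}, the second derivative of $\int_0^{\infty} \log(1 - z^2/y^2)(1 - \rho(y))\, dy$ is $-m'(z) - T$. Near $z = 0$ this reads
  \[
    -2\mu_2 - 6\mu_4 z^2 + \bigO(z^4) = \frac{T(\gamma - z^2)}{\alpha\beta \sqrt{(1 - z^2/\alpha^2)(1 - z^2/\beta^2)}} - T.
  \]
  Comparing coefficients and inserting \eqref{eq:T}, we get
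  \[
    \mu_2 = \frac{T}{2} \Big( 1 - \frac{\gamma}{\alpha\beta} \Big) = t^c, \qquad
    6\mu_4 = \frac{T}{\alpha\beta} \Big( 1 - \frac{\gamma(\alpha^2 + \beta^2)}{2\alpha^2\beta^2} \Big) = \frac{(1 + k^2)\E - (1 - k^2)\K}{\alpha^3} = 3d^4.
  \]
  Since $\gamma > 0$, we also have $t^c < T/2$. This proves \eqref{eq:moments}.
\end{proof}

\end{document}
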